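\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\bst}{\mathrm{bst}}
\newcommand{\STAB}{\mathsf{STAB}}
\newcommand{\ESTAB}{\mathsf{ESTAB}}
\newcommand{\x}{\times}

\title{A Short Proof of the Homomorphism Bound\\ for Bipartite Swapping Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhao proved that if $H$ is a bipartite swapping target, for instance a threshold graph, then $\hom(G,H) \leq \hom(K_{d,d},H)^{N/(2d)}$ for every $N$-vertex, $d$-regular graph $G$. We prove this from first principles in about a page. The tools are the distributive law, a change of variables, and one application of the AM--GM inequality. We use neither entropy nor any form of H\"older's inequality, and we do not assume the bipartite case. The same proof allows weights on the vertices and edges of $H$. We also recover the applications to colorings and stable set polytopes.
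\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Independent sets and homomorphisms of regular graphs}

A set of vertices of a graph $G$ is \emph{independent} if it contains no edge. Write $i(G)$ for the number of such sets.

\begin{question}
How many independent sets can a $d$-regular graph on $N$ vertices have?
\end{question}

Alon \cite{Alon} suggested that disjoint copies of $K_{d,d}$ are extremal. Kahn \cite{Kahn} confirmed this among bipartite graphs by an entropy argument, and Zhao \cite{Zhao10} settled the general case.

\begin{theorem}[Kahn \cite{Kahn}, Zhao \cite{Zhao10}] \label{thm:KZ}
If $G$ is $d$-regular with $N$ vertices, then $i(G) \leq (2^{d+1}-1)^{N/(2d)}$.
\end{theorem}

Let $\hom(G,H)$ count the \emph{homomorphisms} from $G$ to $H$, that is, the maps $V(G) \to V(H)$ that take edges to edges. This number is $i(G)$ when $H$ is an edge with a loop at one end, and it is the number of proper $q$-colorings when $H = K_q$. Kahn's result holds for every target.

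\begin{theorem}[Galvin--Tetali \cite{GT}] \label{thm:GT}
If $G$ is bipartite and $d$-regular with $N$ vertices, then for every $H$,
\begin{equation} \label{eq:GT}
	\hom(G,H) \leq \hom(K_{d,d},H)^{N/(2d)}.
\end{equation}
\end{theorem}

For non-bipartite $G$ the bound can fail, as it does for $G = K_3$ when $H$ consists of two isolated loops. The main theorem of Zhao's paper \cite{Zhao11} says that \eqref{eq:GT} holds for all regular $G$ when $H$ is a \emph{bipartite swapping target} (Definition~\ref{def:target}). Our purpose is to give a simpler proof of that theorem.

Several related results have appeared since. Sernau \cite{Sernau} enlarged the class of targets, and Csikv\'ari \cite{Csi} treated edge-weighted targets with nonpositive $2 \x 2$ minors. Davies, Jenssen, Perkins, and Roberts \cite{DJPR} reproved Theorem~\ref{thm:KZ} by the occupancy method. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ} proved \eqref{eq:GT} when $G$ is triangle-free, and also when $H = K_q$.

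\subsection{Motivation of the proof} \label{sec:motivation}

The shortest earlier proof that we know is the one assembled in the survey \cite[Sections 3 and 4]{Zhao17}. It passes through the bipartite double cover $G \x K_2$ and has two steps. The first is an injection from pairs of homomorphisms $G \to H$ to homomorphisms $G \x K_2 \to H$. One finds the edges that obstruct the obvious map, swaps labels along a canonically chosen bipartition of those edges, and checks that the result is a homomorphism from which the choice can be recovered. The second step, due to Lubetzky and Zhao \cite{LZ}, bounds $\hom(G \x K_2,H)$ by Finner's generalized H\"older inequality \cite{Finner}, which is itself proved by induction from H\"older's inequality.

We keep these two steps and replace each by a direct computation. For the first, we expand both counts as sums over subsets $F \subseteq E(G)$. When $F$ is bipartite, the two terms differ only by a renaming of the variables. When it is not, the term on the smaller side is zero. No map has to be built or inverted.

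For the second, we use the fact that a set has at most $1/p$ elements if some random experiment produces each of them with probability at least $p$. Here is the experiment for independent sets. An independent set of $G \x K_2$ is a pair $A, B \subseteq V(G)$ such that no vertex of $B$ has a neighbor in $A$. Visit the vertices in order, and let the current vertex $u$ pick a random neighbor $v$. If $v$ already has a neighbor in $A$, put $u$ in $A$ with probability $1/2$. Otherwise do so with probability
\[
	\frac{2^{k-1}}{2^d + 2^k - 1},
\]
where $k$ counts the undecided neighbors of $v$, including $u$. In either case $v$ is advising $u$ as though the graph were $K_{d,d}$. Finally, put each vertex with no neighbor in $A$ into $B$ with probability $1/2$. The probability of each decision about $A$ is an average of $d$ numbers. If we replace these averages by geometric means, the product telescopes, and every pair $(A,B)$ turns out to have probability at least $(2^{d+1}-1)^{-N/d}$. Section~\ref{sec:average} does this for an arbitrary target.

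\medskip

\noindent \emph{Sources of the ideas.} What we offer is a simplification of both steps, not a different strategy. The use of the double cover and the idea of swapping are Zhao's \cite{Zhao10,Zhao11}. Our expansion is of Fortuin--Kasteleyn type \cite{FK}; Csikv\'ari \cite{Csi} uses a different, signed expansion for his class of targets. In the second step, the formulas \eqref{eq:f} come from \cite{LZ}, and the inequality we derive is a special case of Finner's. Its derivation is a pointwise counterpart of the Llewellyn--Radhakrishnan proof of Shearer's lemma (see \cite{Samotij}). Counting by a lower bound on output probabilities is familiar from \cite{PPZ}, and similar coordinate-by-coordinate experiments are used to sample database joins \cite{KHFH,WT}. None of our proofs relies on a result from these papers.

\medskip

\noindent \emph{Outline of paper.} Section~\ref{sec:results} states the results. The whole proof of the main theorem is in Sections~\ref{sec:identity} and \ref{sec:average}. Sections~\ref{sec:threshold}--\ref{sec:polytope} treat threshold graphs, colorings, and the stable set polytope. Weights are added in Section~\ref{sec:weighted}.

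\medskip

\noindent \emph{Notation and convention.} Graphs are finite and undirected. The source $G = (V,E)$ is simple, the target $H$ may have loops, and $d \geq 1$. We write $\Gamma(v)$ for the neighborhood of $v$. We put $h(a,b) = 1$ if $ab \in E(H)$ and $h(a,b) = 0$ otherwise. The graph $G \x K_2$ has vertices $v_0, v_1$ for each $v \in V$, and edges $u_0v_1, u_1v_0$ for each $uv \in E$. A set $F \subseteq E$ is called bipartite if the graph $(V,F)$ is.

\section{Statement of results} \label{sec:results}

\subsection{Bipartite swapping targets}

\begin{definition}[\cite{Zhao11,Zhao17}] \label{def:target}
Let $H^\bst$ be the graph on $V(H)^2$ in which $(a,b)$ and $(a',b')$ are adjacent when $aa'$ and $bb'$ are both edges of $H$, but $ab'$ and $ba'$ are not both edges of $H$. We call $H$ a \emph{bipartite swapping target} if $H^\bst$ is bipartite (and so, in particular, has no loop).
\end{definition}

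\begin{remark}
The original definition in \cite{Zhao11} is phrased differently. Given homomorphisms $x,y \colon G \to H$, call $uv \in E$ \emph{violated} if $(x_u,y_u)$ and $(x_v,y_v)$ are adjacent in $H^\bst$. The requirement is that the violated edges always form a bipartite set. The two definitions agree. A $2$-coloring of $H^\bst$ pulls back to the violated edges. Conversely, an odd closed walk in $H^\bst$, traversed three times, gives two homomorphisms from an odd cycle for which every edge is violated.
\end{remark}

\begin{theorem}[Zhao \cite{Zhao11}] \label{thm:main}
Let $H$ be a bipartite swapping target. Then every graph $G$ satisfies
\begin{equation} \label{eq:strong}
	\hom(G,H)^2 \leq \hom(G \x K_2,H),
\end{equation}
and every $N$-vertex, $d$-regular graph $G$ satisfies
\begin{equation} \label{eq:main}
	\hom(G,H) \leq \hom(K_{d,d},H)^{N/(2d)}.
\end{equation}
\end{theorem}

In the terminology of \cite{Zhao11}, $H$ is \emph{strongly GT} and \emph{GT}.

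\subsection{Applications}

A \emph{threshold graph} has a finite multiset of reals as its vertex set, with $a$ adjacent to $b$ exactly when $a + b \leq t$, for a fixed $t$. Let $H_n$ be the threshold graph on $\{0,1,\dots,n\}$ with $t = n$. Since $\hom(G,H_1) = i(G)$, the next result contains Theorem~\ref{thm:KZ}.

\begin{corollary}[\cite{Zhao11}] \label{cor:threshold}
Inequalities \eqref{eq:strong} and \eqref{eq:main} hold for every threshold graph $H$.
\end{corollary}

Theorem~\ref{thm:main} does not apply to $K_q$ for $q \geq 3$, but its proof handles large $q$. The following result appears in \cite{Zhao11} under the stronger assumption $q \geq (2N)^{2N+2}$.

\begin{theorem} \label{thm:coloring}
If $G$ has $N$ vertices and $q \geq (2N)^N$, then \eqref{eq:strong} holds for $H = K_q$. If $G$ is also $d$-regular, then so does \eqref{eq:main}.
\end{theorem}

Finally, let $\STAB(G) \subseteq \mathbb{R}^V$ be the convex hull of the indicator vectors of the independent sets.

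\begin{corollary}[\cite{Zhao11}] \label{cor:volume}
If $G$ is $d$-regular with $N$ vertices, then
\[
	\vol \STAB(G) \leq \bigl(\vol \STAB(K_{d,d})\bigr)^{N/(2d)} = \binom{2d}{d}^{-N/(2d)}.
\]
\end{corollary}

\section{The swapping identity} \label{sec:identity}

In this section $G$ and $H$ are arbitrary. For pairs $r = (a,b)$ and $s = (a',b')$ in $V(H)^2$, put $\bar r = (b,a)$ and
\[
	\alpha(r,s) = h(a,a')h(b,b'), \qquad
	\sigma(r,s) = \min\{\alpha(r,s), \alpha(r,\bar s)\}, \qquad
	\beta = \alpha - \sigma.
\]
All three functions are symmetric and nonnegative, and $\beta(r,s) > 0$ exactly when $rs$ is an edge of $H^\bst$. Since $\alpha(\bar r,s) = \alpha(r,\bar s)$, we have
\begin{equation} \label{eq:sym}
	\sigma(\bar r,s) = \sigma(r,\bar s) = \sigma(r,s)
	\qquad \text{and} \qquad
	\beta(\bar r,s) = \beta(r,\bar s).
\end{equation}
For $F \subseteq E$, define the \emph{straight} and \emph{crossed} sums
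\[
	S_F = \sum_p \prod_{uv \in F} \beta(p_u,p_v) \prod_{uv \in E \setminus F} \sigma(p_u,p_v), \qquad
	C_F = \sum_p \prod_{uv \in F} \beta(p_u,\bar p_v) \prod_{uv \in E \setminus F} \sigma(p_u,p_v),
\]
where $p$ ranges over all maps $V \to V(H)^2$.

\begin{proposition} \label{prop:identity}
We have
\[
	\hom(G \x K_2,H) - \hom(G,H)^2 = \sum_{F \text{ non-bipartite}} (C_F - S_F).
\]
\end{proposition}

\begin{proof}
Substituting $\alpha = \beta + \sigma$ and multiplying out gives
\[
	\hom(G,H)^2 = \sum_p \prod_{uv \in E} \alpha(p_u,p_v) = \sum_F S_F, \qquad
	\hom(G \x K_2,H) = \sum_p \prod_{uv \in E} \alpha(p_u,\bar p_v) = \sum_F C_F.
\]
If $F$ is bipartite, replace the variable $p_v$ by $\bar p_v$ for every $v$ on one side of a bipartition. By \eqref{eq:sym} this turns $S_F$ into $C_F$, so the two are equal.
\end{proof}

\section{Averaging over neighbors} \label{sec:average}

\begin{proposition} \label{prop:average}
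If $G$ is $d$-regular with $N$ vertices, then for every $H$,
\[
	\hom(G \x K_2,H) \leq \hom(K_{d,d},H)^{N/d}.
\]
\end{proposition}

\begin{proof}
Let $Z = \hom(K_{d,d},H)$. If $Z = 0$, then $H$ has no edge and both sides vanish, so assume $Z > 0$. Take $V = \{1,\dots,N\}$. For $x \in V(H)^N$, let $x_{\Gamma(v)} \in V(H)^d$ list the values $x_u$, $u \in \Gamma(v)$, in increasing order of $u$. For $z \in V(H)^d$, let $f(z)$ count the common neighbors of $z_1,\dots,z_d$. Mapping one side of each bipartite graph first, we get
\begin{equation} \label{eq:f}
	\hom(G \x K_2,H) = \sum_x \prod_v f(x_{\Gamma(v)}), \qquad Z = \sum_z f(z)^d.
\end{equation}
So $\mu = f^d/Z$ is a probability distribution on $V(H)^d$. Factor it by the chain rule:
\[
	\mu(x_{\Gamma(v)}) = \prod_{u \in \Gamma(v)} \mu_{v,u}(x).
\]
Here, if $u$ is the $k$-th neighbor of $v$, then $\mu_{v,u}(x)$ is the conditional probability under $\mu$ that the $k$-th coordinate is $x_u$, given that the earlier coordinates agree with $x_{\Gamma(v)}$. (If the condition has probability zero, use the uniform distribution; an earlier factor is then zero.) By the AM--GM inequality,
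\begin{equation} \label{eq:amgm}
	\frac{\hom(G \x K_2,H)}{Z^{N/d}}
	= \sum_x \prod_v \mu(x_{\Gamma(v)})^{1/d}
	= \sum_x \prod_u \prod_{v \in \Gamma(u)} \mu_{v,u}(x)^{1/d}
	\leq \sum_x \prod_u \Biggl( \frac1d \sum_{v \in \Gamma(u)} \mu_{v,u}(x) \Biggr).
\end{equation}
The $u$-th factor on the right depends only on $x_1,\dots,x_u$, and its sum over $x_u$ is $1$. Summing over $x_N, x_{N-1}, \dots, x_1$ in turn shows that the right-hand side equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonzero term of $S_F$ is a homomorphism from $(V,F)$ to the bipartite graph $H^\bst$. Hence $S_F = 0$ for non-bipartite $F$, and Proposition~\ref{prop:identity} gives \eqref{eq:strong}. Proposition~\ref{prop:average} then gives \eqref{eq:main}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:average} also proves Theorem~\ref{thm:GT}, since $G \x K_2$ is two copies of $G$ when $G$ is bipartite. No proof of Theorem~\ref{thm:main} can avoid this. For any $H$, the tensor product $H^k \x K_2$ is bipartite, and is therefore a bipartite swapping target (color each pair by its first entry). For connected bipartite $G$, inequality \eqref{eq:main} for this target reads $2\hom(G,H)^k \leq (2Z^k)^{N/(2d)}$, and letting $k \to \infty$ yields \eqref{eq:GT}.
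\end{remark}

\section{Threshold graphs} \label{sec:threshold}

\begin{proposition} \label{prop:nested}
If any two neighborhoods in $H$ are comparable under inclusion, then $H$ is a bipartite swapping target.
\end{proposition}

\begin{proof}
Color $(a,b)$ red if $\Gamma(a) \subseteq \Gamma(b)$, and blue otherwise. Suppose that $aa', bb' \in E(H)$. If $(a,b)$ and $(a',b')$ are both red, then $a' \in \Gamma(a) \subseteq \Gamma(b)$ and $a \in \Gamma(a') \subseteq \Gamma(b')$. If both are blue, then $b' \in \Gamma(b) \subseteq \Gamma(a)$ and $b \in \Gamma(b') \subseteq \Gamma(a')$. In both cases $ab', ba' \in E(H)$, so pairs of the same color are not adjacent in $H^\bst$.
\end{proof}

The hypothesis restates the condition of \cite{Zhao11} that $H$ has no alternating $4$-circuit.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
In a threshold graph, $a \geq b$ implies $\Gamma(a) \subseteq \Gamma(b)$. Apply Proposition~\ref{prop:nested} and Theorem~\ref{thm:main}.
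\end{proof}

\section{Graph colorings} \label{sec:coloring}

For $H = K_q$ the terms $S_F$ in Proposition~\ref{prop:identity} need not vanish, but they are small when $q$ is large. As in \cite{Zhao11}, the shortest odd cycle determines the leading term.

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
By Proposition~\ref{prop:average}, it suffices to prove \eqref{eq:strong}. By Proposition~\ref{prop:identity}, it suffices to show that $S \leq C$, where $S$ and $C$ are the sums of $S_F$ and $C_F$ over non-bipartite $F$. Both are zero if $G$ is bipartite. Otherwise let $g$ be the length of a shortest odd cycle, so that $3 \leq g \leq N$ and $q \geq (2N)^g$.

The number $S$ counts the pairs $(x,y)$ of proper colorings for which some odd cycle has $x_u = y_v$ or $y_u = x_v$ on each of its edges $uv$. There are at most $N^\ell/(2\ell) \leq N^\ell/6$ cycles of length $\ell$, and each offers $2^\ell$ ways to choose one equation per edge. An odd $\ell$-cycle lifts to a single $2\ell$-cycle of $G \x K_2$. The chosen equations correspond to $\ell$ edges of this lift, which form a forest, so they have $q^{2N-\ell}$ solutions. Thus
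\[
	S \leq \frac16 \sum_{\ell \geq g} (2N)^\ell q^{2N-\ell} \leq \frac13 (2N)^g q^{2N-g} \leq \frac13 q^{2N-g+1}.
\]

Now fix a cycle of length $g$. Give one color to all vertices $v_0$ with $v$ on the cycle, and give distinct new colors to the other $2N-g$ vertices of $G \x K_2$. This coloring is proper, and $\sigma$ vanishes on every edge of the cycle, so it is counted by $C$. Hence
\[
	C \geq q(q-1)\cdots(q-2N+g) \geq \Bigl(1 - \frac{2N^2}{q}\Bigr) q^{2N-g+1} \geq \frac12 q^{2N-g+1} \geq S. \qedhere
\]
\end{proof}

\section{The stable set polytope} \label{sec:polytope}

We use the limiting argument of \cite{Zhao11}.

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $\ESTAB(G)$ be the set of $x \in [0,1]^V$ with $x_u + x_v \leq 1$ for all $uv \in E$. It contains $\STAB(G)$. The lattice points of its $n$-fold dilate are the homomorphisms $G \to H_n$, so its volume is $\lim_{n \to \infty} n^{-N}\hom(G,H_n)$. Corollary~\ref{cor:threshold} therefore gives
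\[
	\vol \STAB(G) \leq \vol \ESTAB(G) \leq \bigl(\vol \ESTAB(K_{d,d})\bigr)^{N/(2d)}.
\]
A point $(x,y) \in [0,1]^d \x [0,1]^d$ lies in $\ESTAB(K_{d,d})$ exactly when $\max_i x_i + \max_j y_j \leq 1$. Such a point is a convex combination of points of $[0,1]^d \x \{0\}$ and $\{0\} \x [0,1]^d$, so $\ESTAB(K_{d,d}) = \STAB(K_{d,d})$. Integrating over $m = \max_i x_i$ gives the volume $\int_0^1 d\, m^{d-1}(1-m)^d \, \mathrm{d}m = \binom{2d}{d}^{-1}$.
\end{proof}

\section{Weighted targets} \label{sec:weighted}

Now let $h \colon V(H)^2 \to [0,\infty)$ be any symmetric function, let $\lambda \colon V(H) \to [0,\infty)$, and set
\[
	\hom(G,H) = \sum_{x \colon V \to V(H)} \prod_{v \in V} \lambda(x_v) \prod_{uv \in E} h(x_u,x_v).
\]
Define $\alpha$, $\sigma$, and $\beta$ as in Section~\ref{sec:identity}, and let $rs$ be an edge of $H^\bst$ when $\beta(r,s) > 0$. If $h$ takes only the values $0$ and $1$, this is the graph of Definition~\ref{def:target}. So the next theorem includes the vertex-weighted theorem of \cite[Section 7]{Zhao11}.

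\begin{theorem} \label{thm:weighted}
If $H^\bst$ is bipartite, then the weighted counts satisfy \eqref{eq:strong} for every $G$, and \eqref{eq:main} for every $N$-vertex, $d$-regular $G$.
\end{theorem}

\begin{proof}
In the sums of Section~\ref{sec:identity}, insert the factor $\lambda(a)\lambda(b)$ for each vertex $v$, where $p_v = (a,b)$. This factor is unchanged when $p_v$ is replaced by $\bar p_v$, so Proposition~\ref{prop:identity} holds with the same proof. As before, $S_F = 0$ for non-bipartite $F$, which gives \eqref{eq:strong}.

Let $Z = \hom(K_{d,d},H)$. If $Z = 0$, then $\lambda(a)\lambda(b)h(a,b) = 0$ for all $a,b$, and both sides of \eqref{eq:main} vanish. Otherwise put
\[
	f(z) = \sum_b \lambda(b) \prod_{i=1}^d h(z_i,b), \qquad
	\mu(z) = \frac{\lambda(z_1) \cdots \lambda(z_d) f(z)^d}{Z}.
\]
Again $\mu$ is a probability distribution. Each vertex of $G$ lies in exactly $d$ neighborhoods, so
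\[
	\sum_x \prod_v \mu(x_{\Gamma(v)})^{1/d}
	= Z^{-N/d} \sum_x \prod_u \lambda(x_u) \prod_v f(x_{\Gamma(v)})
	= \frac{\hom(G \x K_2,H)}{Z^{N/d}}.
\]
This is the first equality in \eqref{eq:amgm}, and the rest of that argument applies to any distribution $\mu$.
\end{proof}

\begin{remark}
Suppose that $V(H)$ is ordered so that all $2 \x 2$ minors of $h$ are nonpositive. Coloring $(a,b)$ according to whether $a \leq b$ shows that $H^\bst$ is bipartite. Theorem~\ref{thm:weighted} thus also covers these targets, for which \eqref{eq:strong} is due to Csikv\'ari \cite{Csi}. They include the antiferromagnetic two-spin models considered in \cite{SSSZ}.
\end{remark}

\end{document}
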